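\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kv}{\mathcal{K}_V}
\newcommand{\kc}{\mathcal{K}_C}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\nd}{\mathbb{D}}
\newcommand{\nE}{\mathbb{E}}
\newcommand{\nh}{\mathbb{H}}
\newcommand{\nl}{\mathbb{L}}
\newcommand{\nO}{\mathbb{O}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\YY}{\mathfrak{Y}}
\newcommand{\pg}{\bar p_g}
\newcommand{\vir}[1]{[[#1]]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
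\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{Poincar\'e invariants in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Poincar\'e invariants $(P^+_V,P^-_V)$ of D\"urr, Kabanov and Okonek for all smooth projective surfaces $V$ over an algebraically closed field of any characteristic, in Chow groups with integer coefficients. The role of the geometric genus is taken over by $\pg=\chi(\OO_V)-1+\dim\Pic^0_V$. For $\pg=0$ we prove a wall crossing formula on the possibly non-reduced Picard scheme. For $\pg>0$ the virtual fundamental classes of $\Hilb^m_V$ and $\Hilb^{k-m}_V$ come from one cycle on the finite scheme of decompositions of a canonical divisor. For elliptic and quasi-elliptic fibrations with arbitrary wild fibres we prove a product formula. It shows into which multiple fibres the wild fibres split in any projective lifting to characteristic zero.

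The algebraic form of Witten's formula conjectured by D\"urr, Kabanov and Okonek is shown to hold over $\nc$ and to fail in every positive characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Poincar\'e invariants were introduced by D\"urr, Kabanov and Okonek \cite{dko} in order to carry the Poincar\'e formula from curves to surfaces, and to have an algebraic substitute for Seiberg-Witten invariants. Such a substitute makes sense over any field. The purpose of this paper is to compute it there.

Let $V$ be a smooth connected projective surface over an algebraically closed field $\Bbbk$, with canonical class $k\in\NS(V)$. Fix $m\in\NS(V)$ and put
\[
\chi:=\chi(\OO_V),\qquad q:=\dim\Pic^0_V,\qquad v:=\frac{m(m-k)}2 .
\]
The Hilbert schemes of divisors $\Hilb^m_V$ and $\Hilb^{k-m}_V$ have virtual fundamental classes of dimension $v$. They map to $\Pic^m_V$ by $\rho^+(D)=[\OO_V(D)]$ and $\rho^-(D)=[\kv(-D)]$. Let $u^\pm$ be the first Chern classes of the line bundles of the universal divisors, restricted to a fixed point of $V$. The Poincar\'e invariants are
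\begin{align*}
P^+_V(m)&:=\rho^+_*\sum_{i\ge0}(u^+)^i\cap\vir{\Hilb^m_V},\\
P^-_V(m)&:=(-1)^{\chi+v}\rho^-_*\sum_{i\ge0}(-u^-)^i\cap\vir{\Hilb^{k-m}_V}.
\end{align*}
We regard them as elements of $A_*(\Pic^m_V)$.

For $\Bbbk=\nc$, the paper \cite{dko} proves a wall crossing formula when $p_g=0$, shows that surfaces with $p_g>0$ are of simple type, and computes the invariants of elliptic fibrations, building on \cite{fm}. It reduces the comparison with Seiberg-Witten invariants to the formula $\deg\vir{\Hilb^k_V}=(-1)^\chi$ for minimal surfaces of general type with $p_g>0$. This was proved by Chang and Kiem \cite{ck} with the cosection localization of Kiem and Li \cite{kl}. Recently Dominguez and Gholampour \cite{dg} proved wall crossing and duality formulas in the Chow group of the Picard variety without using the classification of surfaces. They also work over $\nc$, and their construction needs a reduced base.

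In characteristic $p$ these statements and methods break down. The Picard scheme may be highly non-reduced \cite{li}, and genus one fibrations may have wild fibres. A surjective cosection no longer kills the virtual class, as the zero scheme of $x^p$ on $\mathbb A^1$ shows. There are surfaces with $p_g>0$ which are not of simple type and have $P^+_V\ne P^-_V$ (Example \ref{exa:enriques}).

We need two definitions to say what is true instead. First, a form $\eta\in H^0(\kv)=H^2(\OO_V)^\vee$ is \emph{admissible} if it annihilates all obstructions to deforming line bundles on $V$. The admissible forms make up a vector space of dimension
\[
\pg:=\chi-1+q .
\]
In characteristic zero all forms are admissible. Second, let $m_iF_i$ be a multiple fibre of a genus one fibration. We put $d_{i,1}:=1$ and
\[
d_{i,s+1}:=\text{the order of $\OO_V(F_i)$ restricted to the curve }(d_{i,1}+\dots+d_{i,s})F_i .
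\]
These numbers divide $m_i$ and equal $m_i$ for large $s$. Let $\kappa_i:=\sum_s(m_i-d_{i,s})$.

\begin{thm}\label{thm:main}
Let $V$ be a surface over an algebraically closed field.
\begin{itemize}
\item[I)] Suppose $\pg=0$. Let $\nl$ be the Poincar\'e bundle normalized at the fixed point, and $\mu:\Pic^m_V\times V\to\Pic^m_V$ the projection. Then
\[
P^+_V(m)-P^-_V(m)=\sum_{j=0}^{\min\{q,v\}}c_{q-j}(-R\mu_*\nl)\cap[\Pic^m_V],
\]
where $[\Pic^m_V]$ is counted with its scheme-theoretic multiplicity.
\item[II)] Suppose $\pg>0$. Then $P^+_V=P^-_V$. Let $K$ be the divisor of an admissible form $\eta\neq0$, and let $Z^m_K\subset\Hilb^m_V\times\Hilb^{k-m}_V$ be the finite scheme of pairs with $D_1+D_2=K$. There is a class $C(m,\eta)\in A_v(Z^m_K)$ whose two projections are
\[
p_{1*}C(m,\eta)=\vir{\Hilb^m_V},\qquad p_{2*}C(m,\eta)=(-1)^{\chi+v}\vir{\Hilb^{k-m}_V}.
\]
\item[III)] Let $f:V\to C$ be a relatively minimal elliptic or quasi-elliptic fibration with fibre class $[F]$ and multiple fibres $m_iF_i$. There are canonical divisors of the form $f^*(\sum n_c\,c)+\sum\kappa_iF_i$, and for each of them
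\[
\sum_{m^2=m\cdot [F]=0}\vir{\Hilb^m_V}=\prod_{c\in C}\bigl(1-[f^*c]\bigr)^{n_c}\ \prod_i\prod_{s\ge1}\frac{1-[m_iF_i]}{1-[d_{i,s}F_i]} .
\]
Here $[D]$ is the point $D$ viewed as a zero-cycle, $[D][D']=[D+D']$, and the right hand side is expanded as a power series.
\end{itemize}
\end{thm}

These three statements determine the Poincar\'e invariants of every surface (Corollary \ref{cor:all}). Part II shows that surfaces with $\pg>0$ are of simple type and that $\vir{\Hilb^k_V}=(-1)^\chi[K]$. Thus the theorem of Chang and Kiem extends to all characteristics. The proofs of I and II use neither the classification of surfaces nor a lifting.

By III, a wild fibre counts like several tame ones. We call the numbers $m_i/d_{i,s}$ which exceed $1$, listed with repetitions, the \emph{virtual multiplicities} of $f$. For minimal surfaces of Kodaira dimension one they are constant in smooth projective families, also in mixed characteristic (Corollary \ref{cor:def}). Over $\nc$ the invariance of the multiplicities goes back to Iitaka \cite{ii}. Deformations of elliptic surfaces in characteristic $p$ were studied by Katsura and Ueno \cite{ku}.

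Finally we settle the third conjecture of \cite[\S6.1]{dko}, an algebraic form of a formula of Witten \cite{w}. It asserts that the two equations in II hold for the cycle
\begin{equation}\label{eq:witten}
\sum_{(D_1,D_2)\in Z^m_K}(-1)^{h^0(\OO_{D_1}(D_1))}\,l(D_1,D_2)\,[D_1,D_2],
\end{equation}
where $l$ is the length of $Z^m_K$ at the point and $v\ge0$ is understood. Over $\nc$ we show that $C(m,\eta)$ equals this cycle (Theorem \ref{thm:witten}). The case of smooth Hilbert schemes is in \cite{dko}, and the case $m=k$ is essentially in \cite{ck}. In every positive characteristic the formula is false, even for admissible forms (Example \ref{exa:wild}), and III takes its place.

For I and II we use triples $(L,\varphi,\psi)$ with $\varphi\psi=\eta$. This idea is Witten's, and it was made algebraic by D\"urr; see \cite[\S6.1]{dko}. A higher rank version over $\nc$ appears in \cite{kmt}. We construct a finite-dimensional model of these equations which includes the equations of the Picard scheme. For III we impose that $\OO_V(D)$ be trivial on larger and larger thickenings of the multiple fibres. Each step which changes anything splits off one factor of the product.

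\section{Virtual fundamental classes and localized Euler classes}

\subsection{Background material}

Chow groups have integer coefficients, and pull-backs of bundles are not indicated. The results recalled here hold in any characteristic.

A section $s$ of a vector bundle $E$ of rank $r$ on a scheme $Y$ has a localized Euler class $e(E,s)\in A^r(Z(s)\to Y)$. It is a bivariant class and commutes with all other bivariant classes \cite[\S14.1, Ch.~17]{fu}. Let $0\to E'\to E\to E''\to0$ be exact, let $s''$ be the image of $s$, and let $s'$ be the induced section of $E'$ over $Z(s'')$. Then \cite[\S1.2.2]{dko}
\begin{equation}\label{eq:ass}
e(E,s)=e(E',s')\circ e(E'',s'').
\end{equation}

For a quasi-projective scheme $X$ with Fulton class $c_F(X)$ and for $T\in K^0(X)$ we put
\[
[X,T]:=\{c(T)^{-1}\cap c_F(X)\}_{\rk T}.
\]
This depends only on the scheme $X$ and on the restriction of $T$ to $X_{red}$. Let $g:X'\to X$ be a torsor under a vector bundle, pulled back from a smooth quasi-projective scheme. Then $g^*$ is an isomorphism of Chow groups \cite[Cor.~2.5.7]{kr}. We have $g^*[X,T]=[X',T+T_g]$, since Segre classes commute with flat pull-back.

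\begin{prop}[Siebert]\label{prop:si}
The virtual fundamental class of a perfect obstruction theory on $X$ with virtual tangent class $T$ is $[X,T]$. In particular, $e(E,s)\cap[U]=[Z(s),T_U-E]$ for a section $s$ of a bundle $E$ on a smooth scheme $U$.
\end{prop}
\begin{proof}
\cite[Thm.~4.6]{si}.
\end{proof}

\begin{prop}[Manolache]\label{prop:ma}
Let $\YY$ be the quotient stack of a scheme by a smooth linear algebraic group. Let $X$ be projective, and let $r:X\to\YY$ have a perfect relative obstruction theory with virtual tangent class $T_r$. There is a virtual pull-back $r^!:A_*(\YY)\to A_*(X)$ which commutes with push-forward from closed substacks. If $\YY$ is a local complete intersection of pure dimension, then $r^![\YY]=[X,T_r+T_\YY]$.
\end{prop}
\begin{proof}
The first assertion is \cite[Thm.~4.1]{ma}. For the second, the approximations of \cite{eg} reduce us to the case where $\YY$ is a scheme. If $\mathcal E_r$ is the relative obstruction theory, the cone of $\mathcal E_r[-1]\to r^*L_\YY$ is a compatible perfect obstruction theory on $X$. Now apply \cite[Thm.~4.8]{ma} and Prop.~\ref{prop:si}.
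\end{proof}

Let $\nd\subset\Hilb^m_V\times V$ be the universal divisor and $\pi$ the first projection. For an effective divisor $B\subset V$, let $\mathfrak S_B$ be the stack of pairs consisting of a line bundle on $B$ and a section.

\begin{prop}\label{prop:ob}
The morphism $r_B:\Hilb^m_V\to\mathfrak S_B$ which restricts $\OO_V(D)$ and its canonical section to $B$ has a perfect relative obstruction theory with virtual tangent complex $R\pi_*\OO_\nd(\nd-B)$.
\end{prop}
\begin{proof}
A pair $(L,\varphi)$ is a map to the smooth stack $[\mathbb A^1/\gm]$, whose tangent complex pulls back to $[\OO\to L]$ in degrees $-1,0$. The restriction morphism of derived mapping stacks therefore has tangent complex $R\pi_*([\OO\to L]\otimes\OO(-B))$; see \cite[\S2.2.6]{tv}. Passing to truncations gives a relative obstruction theory. On $\Hilb^m_V\times V$ we have $[\OO\to L]\simeq\OO_\nd(\nd)$. This sheaf is flat over $\Hilb^m_V$ and supported on curves, so the amplitude is contained in $[0,1]$.
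\end{proof}

For $B=0$ we recover the class $\vir{\Hilb^m_V}=[\Hilb^m_V,R\pi_*\OO_\nd(\nd)]$ of \cite{dko}.

\subsection{Sections and cosections}

The following blow-up construction is that of Kiem and Li \cite{kl}. Property iii) is an instance of the independence of the maximal isotropic subbundle in \cite{ot,kp}. We need it with integer coefficients and also in characteristic $2$, so we give a direct proof.

\begin{prop}\label{prop:euler}
Let $E$ be a bundle of rank $r$ on $Y$, and let $s\in H^0(E)$ and $\sigma\in H^0(E^\vee)$ satisfy $\sigma(s)=0$. There is a bivariant class $e(E;s,\sigma)\in A^r(Z(s,\sigma)\to Y)$, compatible with base change, with the following properties.
\begin{itemize}
\item[i)] Its push-forward to $Z(s)$ is $e(E,s)$.
\item[ii)] Suppose $s$ lies in a subbundle $E'$ with quotient $G$. Let $\bar\sigma$ be the section of $G^\vee$ induced by $\sigma$ over $Z(s,\sigma|_{E'})$. Then
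\[
e(E;s,\sigma)=(-1)^{\rk G}\,e(G^\vee,\bar\sigma)\circ e(E';s,\sigma|_{E'}).
\]
\item[iii)] If $E=E_1\oplus E_2$, then
\[
e\bigl(E;(s_1,s_2),(\sigma_1,\sigma_2)\bigr)=(-1)^{\rk E_1}e\bigl(E_1^\vee\oplus E_2;(\sigma_1,s_2),(s_1,\sigma_2)\bigr).
\]
\end{itemize}
\end{prop}
\begin{proof}
Let $\nu:\tilde Y\to Y$ be the blow-up of $Z(s)$, with exceptional divisor $A$. Then $s$ spans a subbundle $\OO(A)\subset E$, and $\sigma$ is a section of $(E/\OO(A))^\vee$. After any base change $Y'\to Y$, the sequence
\[
A_*(A')\to A_*(\tilde Y')\oplus A_*(Z(s)')\to A_*(Y')\to0
\]
is exact \cite[Ex.~1.8.1]{fu}. On the two summands we use the operators
\[
(-1)^{r-1}\nu_*\circ (A\,\cdot\,)\circ e\bigl((E/\OO(A))^\vee,\sigma\bigr)\qquad\text{and}\qquad(-1)^re(E^\vee,\sigma).
\]
They agree on $A_*(A')$ by \eqref{eq:ass}, so they define an operator on $A_*(Y')$. It is bivariant because its ingredients are.

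An identity between bivariant classes may be tested on the fundamental class of a variety, which we may blow up at will. So let $Y$ be a variety on which either $s=0$, or $A=Z(s)$ is a Cartier divisor. Then i) and ii) follow at once from the definition and \eqref{eq:ass}.

We prove iii) first for $E_2=0$. If $s=0$ or $\sigma=0$, it follows from the definition and i). Otherwise we may assume that $B=Z(\sigma)$ is a Cartier divisor too. Let $\bar E$ be the middle cohomology of $\OO(A)\to E\to\OO(-B)$. Then
\begin{equation}\label{eq:AB}
e(E;s,\sigma)\cap[Y]=-c_{r-2}(\bar E)\cap (A\cdot B),
\end{equation}
and the claim follows from $A\cdot B=B\cdot A$ in $A_*(A\cap B)$ \cite[Thm.~2.4]{fu}. As a consequence ii) has a dual form: if $\sigma$ vanishes on a subbundle $G$, then $e(E;s,\sigma)=e(G,\bar s)\circ e(E/G;s,\sigma)$.

In the general case we may assume that $s_i$ lies in a subbundle $L_i\subset E_i$, which is zero if $s_i=0$ and of rank one otherwise. Apply ii) to the left hand side of iii) and its dual form to the right hand side. The same factor $e((E_1/L_1)^\vee,\bar\sigma_1)$ splits off, and we are reduced to $E_1=L_1$. Applying ii) to both sides reduces us to $E_2=L_2$. By what we have proved, we may assume that both ranks are one.

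Write $s=(x,z)$ and $\sigma=(y,w)$, so that $x,z\ne0$ and $xy+zw=0$. If $y=w=0$, both sides equal $e(L_1,x)\circ e(L_2,z)$ by i) and ii). Otherwise all four sections are nonzero. After blowing up, their divisors $D_x,D_y,D_z,D_w$ are locally totally ordered. Let $D$ be their minimum and put
\begin{align*}
A&=\min(D_x,D_z),& B&=\min(D_y,D_w),\\
A'&=\min(D_y,D_z),& B'&=\min(D_x,D_w).
\end{align*}
By \eqref{eq:AB} we must show $A\cdot B+A'\cdot B'=0$ in $A_*(D)$. The divisors $A-D$ and $B-D$ are disjoint, so $A\cdot B=c_1(\OO(A+B-D))\cap[D]$. The same holds for $A',B'$. Since $D_x+D_y=D_z+D_w$, the partner of the locally smallest divisor is the largest one. It follows that
\[
A+B+A'+B'-2D=D_x+D_y .
\]
This divisor is principal, because $xy$ is a section of $L_1\otimes L_1^\vee$.
\end{proof}

\section{Hilbert schemes over a non-reduced Picard scheme}

\subsection{Admissible forms}

Choose a smooth ample curve $H\subset V$ with $H^1(L(-H))=0$ for all $[L]\in\Pic^0_V$. The restriction $\Pic^0_V\to\Pic^0_H$ is then injective on Lie algebras. It is also injective on points, since a trivialization of $L|_H$ lifts to a nonzero section of $L$. Hence $P:=\Pic^m_V$ embeds in a component $\tilde P$ of $\Pic_H$. It is a fibre of the flat morphism from $\tilde P$ to the smooth variety $\tilde P/\Pic^0_V$.

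Let $N$ be the tangent space of the latter at the image of $P$. Local coordinates there give a regular section $\xi$ of the trivial bundle $N$ on a neighbourhood of $P$ in $\tilde P$, with $Z(\xi)=P$. Let $P^{(1)}$ be the first infinitesimal neighbourhood of $P$. The obstruction to extending $\nl$ to $P^{(1)}\times V$, locally on $P$, is a homomorphism
\[
\omega:N\otimes\OO_P\longrightarrow H^2(\OO_V)\otimes\OO_P .
\]
The dimension count in the next lemma is classical; compare \cite[Lecture~27]{mu1}.

\begin{lem}\label{lem:omega}
The map $\omega$ is constant, does not depend on $m$, and has rank $h^1(\OO_V)-q$.
\end{lem}
\begin{proof}
The group scheme $\Pic^0_V$ acts on $P^{(1)}$ and fixes $\xi$. The action pulls $\nl$ back to $\nl^0\boxtimes\nl$, where $\nl^0$ is the normalized Poincar\'e bundle of $\Pic^0_V$. Obstructions are additive, and $\nl^0$ extends to $\Pic^0_V\times P^{(1)}\times V$. So $\omega$ is invariant under $\Pic^0_V$, hence constant. Translation by a fixed line bundle shows independence of $m$.

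Let $x\in P$ be a closed point. A vector $n\in N$ defines a square-zero extension $P\subset P_n$ by the residue field of $x$, and $\omega(n)$ is the obstruction to extending $\nl$ to $P_n\times V$. By the universal property of $P$, it vanishes if and only if $P_n$ retracts onto $P$. This means that $n$ lies in the image of $d\xi:T_x\tilde P\to N$. The image has dimension $\dim\tilde P-h^1(\OO_V)$, while $\dim N=\dim\tilde P-q$.
\end{proof}

Since $\tilde P$ is smooth, every obstruction to deforming a line bundle over a small extension of Artin rings lies in the image of $\omega$.

\begin{dfn}
A form $\eta\in H^0(\kv)=H^2(\OO_V)^\vee$ is \emph{admissible} if $\eta\circ\omega$ vanishes on $N$.
\end{dfn}

By the lemma, the space of admissible forms has dimension $p_g-h^1(\OO_V)+q=\pg$. Choose a complement $N'$ of $\omega(N)$ in $H^2(\OO_V)$, so that $\dim N'=\pg$. Put $\nO:=N\oplus N'$, and extend $\omega$ by the identity of $N'$ to a surjection $\omega:\nO\to H^2(\OO_V)$. We view $\xi$ as a section of $\nO$.

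\subsection{A common model for the two Hilbert schemes}

By Jouanolou's trick there is a torsor under a vector bundle on $\tilde P$ whose total space is affine. We pull everything back to it. By \S1.1 this changes neither Chow groups nor virtual classes, except for a shift in dimension. We suppress it from the notation, and so treat $P$ as affine.

Then $R\mu_*\nl$ is represented by a complex of vector bundles
\[
M_0\xrightarrow{\ a\ }M_1\xrightarrow{\ b\ }M_2 .
\]
Their ranks $r_i$ satisfy $r_0-r_1+r_2=\chi+v$. For an affine scheme $T$ over $P$ we have $\ker a_T=H^0(\nl_T)$ and $\coker b_T=H^2(\nl_T)$. By duality, $\ker b_T^\vee=H^0(\kv\otimes\nl_T^\vee)$.

The bundles $M_i$ extend to an affine \'etale neighbourhood $S$ of $P$ in $\tilde P$ \cite[Tag~07M5]{st}. It is smooth, and we may assume $P=Z(\xi)\subset S$. We extend $a$ and $b$ arbitrarily. They need not form a complex on $S$.

\begin{lem}\label{lem:h}
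There is a linear map $h:\nO\to\Hom_S(M_0,M_2)$ with $ba=h(\xi)$ and the following property. For every affine $T$ over $P$, every $\varphi\in H^0(\nl_T)$ and every $n\in\nO$, the class of $h(n)\varphi$ in $H^2(\nl_T)$ is $\omega(n)\cup\varphi$.
\end{lem}
\begin{proof}
For $n$ in a basis of $N'$, represent the cup product with $n$ by a chain map $M_\bullet\to M_\bullet[2]$ on $P$. This is a map $M_0\to M_2$; let $h(n)$ be an extension to $S$. As $ba$ vanishes on $P$, we can choose $h$ on $N$ with $ba=h(\xi)$. It remains to check the property for $n\in N$.

Cover $V$ by three affine open sets $U_0,U_1,U_2$. Let $(\check C^\bullet,d)$ be the ordered \v Cech complex of $\nl$, and $j:M_\bullet\to\check C^\bullet$ a quasi-isomorphism. Extend $\nl$ to each $P^{(1)}\times U_i$, and extend the gluing isomorphisms. This lifts the $\check C^i$ to flat modules over $P^{(1)}$ and lifts $d$. Now $d^2$ is the cup product with a cocycle $c$ representing $\omega$, whose sign we fix in this way. Lift $j$ as well, and put $\epsilon_0=dj_0-j_1a$ and $\epsilon_1=dj_1-j_2b$. These maps vanish on $P$, and
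\[
d^2j_0=d\epsilon_0+\epsilon_1a+j_2ba .
\]
The ideal of $P$ in $P^{(1)}$ is $N^\vee\otimes\OO_P$. Contracting with $n$ gives the identity
\[
c(n)\cup j_0=d\epsilon_0(n)+\epsilon_1(n)a+j_2h(n)
\]
on $P$. Pull it back to $T$ and apply it to $\varphi\in\ker a_T$.
\end{proof}

Let $Y$ be the total space of $M_0\oplus M_2^\vee$ over $S$, with tautological sections $\varphi$ and $\psi$. Let $\gm$ act with weight $1$ on $M_0$ and $M_1$, with weight $-1$ on $M_2^\vee$, and trivially on $\nO$. For an admissible form $\eta$, the bundle $\nE:=M_1\oplus\nO$ on $Y$ has the invariant section and cosection
\[
s:=(a\varphi,\ \xi),\qquad\sigma_\eta:=\bigl(b^\vee\psi,\ \eta\circ\omega-\langle\psi,h(\cdot)\varphi\rangle\bigr).
\]
We have $\sigma_\eta(s)=\langle\psi,(ba-h(\xi))\varphi\rangle+\eta(\omega(\xi))=0$. This is where admissibility is needed.

By Lemma \ref{lem:h}, the scheme $Z_\eta:=Z(s,\sigma_\eta)$ parametrizes the triples
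\[
[L]\in P,\quad\varphi\in H^0(L),\quad\psi\in H^0(\kv\otimes L^\vee)\qquad\text{with }\varphi\psi=\eta .
\]
Applying Prop.~\ref{prop:euler} to the approximations of \cite{eg}, we define
\[
\gamma_\eta:=(-1)^{r_2}e(\nE;s,\sigma_\eta)\cap[Y]\in A^{\gm}_*(Z_\eta).
\]
Let $Z^+_\eta$ and $Z^-_\eta$ be the quotients by $\gm$ of the open subsets $\varphi\ne0$ and $\psi\ne0$ of $Z_\eta$. Let $\gamma_\eta^\pm\in A_*(Z^\pm_\eta)$ be the restrictions of $\gamma_\eta$.

\begin{prop}\label{prop:restrict}
The natural maps $Z^+_\eta\to\Hilb^m_V$ and $Z^-_\eta\to\Hilb^{k-m}_V$ are closed embeddings. They send $\gamma^+_\eta$ to $\vir{\Hilb^m_V}$ and $\gamma^-_\eta$ to $(-1)^{\chi+v}\vir{\Hilb^{k-m}_V}$.
\end{prop}
\begin{proof}
Let $P(M_0)$ be the bundle of lines in $M_0$. The section $s$ descends to a section of $M_1(1)\oplus\nO$ on $P(M_0)$. Its zero scheme is $\Hilb^m_V$, and $c_1(\OO(1))$ restricts to $u^+$ \cite[\S3.3]{dko}. Consider
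\[
\beta:=(b,-h(\cdot)\varphi):M_1(1)\oplus\nO\longrightarrow M_2(1).
\]
At a point of $\Hilb^m_V$, the dual of $\coker\beta$ consists of the $\psi\in H^0(\kv\otimes L^\vee)$ with $\varphi\psi=0$, so it is zero. Thus $\beta$ is surjective on a neighbourhood $U$ of $\Hilb^m_V$, and $s$ is a section of the bundle $E:=\ker\beta$ on $U$. The bundles $T_{\tilde P}$ and $\nO$ are trivial, and their ranks differ by $q-\pg=1-\chi$. On $\Hilb^m_V$ we get
\[
T_U-E=M_0(1)-M_1(1)+M_2(1)-\chi\cdot\OO=R\pi_*\OO_\nd(\nd).
\]
Hence $e(E,s)\cap[U]=\vir{\Hilb^m_V}$ by Prop.~\ref{prop:si}.

The quotient of $\{\varphi\ne0\}\subset Y$ is the total space of $M_2(1)^\vee$ over $P(M_0)$, and there $\sigma_\eta=\psi\circ\beta+\eta\circ\omega$. We restrict to $U$ and apply Prop.~\ref{prop:euler}~ii) to $E\subset\nE$. The cosection $\sigma_\eta|_E=\eta\circ\omega$ is pulled back from $U$. Over $Z':=Z(s,\eta\circ\omega|_E)\subset U$, the section $\bar\sigma$ is the tautological section $\psi$ plus a section pulled back from $Z'$. So its zero scheme $Z^+_\eta$ maps isomorphically to $Z'$, and its localized Euler class inverts the flat pull-back. Therefore
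\begin{equation}\label{eq:plus}
\gamma^+_\eta=e(E;s,\eta\circ\omega)\cap[U].
\end{equation}
The first assertion now follows from Prop.~\ref{prop:euler}~i).

For the second, use Prop.~\ref{prop:euler}~iii) to replace $M_1$ by $M_1^\vee$. This costs the sign $(-1)^{r_1}$ and exchanges $a\varphi$ with $b^\vee\psi$. The result is our construction for the data $(M_2^\vee,M_1^\vee,M_0^\vee,b^\vee,a^\vee,h^\vee)$, which belong to $\kv\otimes\nl^\vee$. The same argument gives the class $(-1)^{r_0+r_1+r_2}\vir{\Hilb^{k-m}_V}$.
\end{proof}

\section{Poincar\'e invariants}

\subsection{Duality and basic classes}

\begin{thm}\label{thm:dual}
Let $K$ be the divisor of an admissible form $\eta\ne0$. There is a class $C(m,\eta)\in A_v(Z^m_K)$ with
\[
p_{1*}C(m,\eta)=\vir{\Hilb^m_V},\qquad p_{2*}C(m,\eta)=(-1)^{\chi+v}\vir{\Hilb^{k-m}_V}.
\]
\end{thm}
\begin{proof}
The equation $\varphi\psi=\eta$ forces $\varphi\ne0$ and $\psi\ne0$. Hence $Z^+_\eta=Z^-_\eta=Z^m_K$. Put $C(m,\eta):=\gamma^+_\eta=\gamma^-_\eta$ and apply Prop.~\ref{prop:restrict}.
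\end{proof}

\begin{cor}
If $\pg>0$, then $\vir{\Hilb^m_V}$ vanishes except for finitely many classes $m$, all of which satisfy $m(m-k)=0$. Moreover $\vir{\Hilb^k_V}=(-1)^\chi[K]$.
\end{cor}
\begin{proof}
The divisor $K$ has only finitely many decompositions. For $m=k$ there is exactly one, and $\Hilb^0_V$ is a reduced point.
\end{proof}

\subsection{A wall crossing formula}

\begin{thm}\label{thm:wall}
If $\pg>0$, then $P^+_V(m)=P^-_V(m)$. If $\pg=0$, then
\[
P^+_V(m)-P^-_V(m)=\sum_{j=0}^{\min\{q,v\}}c_{q-j}(-R\mu_*\nl)\cap[\Pic^m_V].
\]
\end{thm}
\begin{proof}
Put $\Pi:=e(\nO,\xi)\cap[S]\in A_*(P)$. Since $\xi$ is a regular section of $N$, and $N'$ is trivial of rank $\pg$, we have $\Pi=[P]$ if $\pg=0$ and $\Pi=0$ otherwise. Let $t$ be the first Chern class of the character of weight one. Let $e_0,e_1,e_2$ be the equivariant top Chern classes of $M_0,M_1,M_2^\vee$. We identify the equivariant Chow group of any of our vector bundles over $P$ with $A_*(P)[t]$.

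Take $\eta=0$. As $V$ is integral, $Z_0$ is the union of its closed subsets $\psi=0$ and $\varphi=0$. Write $\gamma_0$ as a sum of two classes supported on these. Let $f_+,f_-\in A_*(P)[t]$ be their images in the Chow groups of $M_0|_P$ and $M_2^\vee|_P$. Push $\gamma_0$ forward to $Y|_P$. By Prop.~\ref{prop:euler}~i) we obtain
\[
e_2f_++e_0f_-=(-1)^{r_2}e_1\cap\Pi .
\]
The classes $e_0$ and $e_2$ are invertible as Laurent series in $t^{-1}$, so
\begin{equation}\label{eq:frac}
\frac{f_+}{e_0}+\frac{f_-}{e_2}=\sum_jt^{-\chi-v-j}\,c_j(-R\mu_*\nl)\cap\Pi .
\end{equation}
On $P(M_0)$ the class $t$ becomes $c_1(\OO(1))$, and on $P(M_2^\vee)$ it becomes $-c_1(\OO(1))$. Let $\Res$ denote the coefficient of $t^{-1}$. The push-forward formula for projective bundles and Prop.~\ref{prop:restrict} give, for $i\geq0$,
\begin{align*}
\Res\,(t^if_+/e_0)&=\rho^+_*\bigl((u^+)^i\cap\vir{\Hilb^m_V}\bigr),\\
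\Res\,(t^if_-/e_2)&=-(-1)^{\chi+v}\rho^-_*\bigl((-u^-)^i\cap\vir{\Hilb^{k-m}_V}\bigr).
\end{align*}
Summing over $i$, we deduce from \eqref{eq:frac} that
\[
P^+_V(m)-P^-_V(m)=\sum_{j\ge1-\chi-v}c_j(-R\mu_*\nl)\cap\Pi .
\]
It remains to note that $1-\chi=q$ when $\pg=0$.
\end{proof}

This proves parts I and II of Theorem \ref{thm:main}.

\subsection{The remaining classes}

The next two lemmas follow \cite[\S\S4.3--4.5]{dko}. We include proofs to show that the characteristic plays no role.

\begin{lem}\label{lem:blow}
Let $\hat V\to V$ be the blow-up of a point $x$, with exceptional class $e$, and let $\hat m$ be the pull-back of $m$. For $l\ge0$ we have $\Hilb^{\hat m+le}_{\hat V}\cong\Hilb^m_V$, and
\[
\vir{\Hilb^{\hat m+le}_{\hat V}}=c_1\bigl(\OO(\nd)|_{\Hilb^m_V\times\{x\}}\bigr)^{\binom l2}\cap\vir{\Hilb^m_V}.
\]
\end{lem}
\begin{proof}
Let $E$ be the exceptional curve. We have $\Pic_{\hat V}=\Pic_V\times\mathbb Z$, and the direct image of $\OO(lE)$ is $\OO_V$. This gives the isomorphism. Since $\sum_{j=1}^l\chi(\OO_E(jE))=-\binom l2$, the virtual tangent class drops by $\binom l2$ copies of the indicated line bundle. Adding a bundle to the obstructions multiplies the virtual class by its top Chern class. Now use Prop.~\ref{prop:si}.
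\end{proof}

\begin{lem}\label{lem:tri}
Let $V$ be minimal, and suppose that $\Hilb^m_V$ and $\Hilb^{k-m}_V$ are both nonempty. Then $v\le0$. If $v=0$, then either $m\in\{0,k\}$, or $V$ has Kodaira dimension one and $m^2=m\cdot k=0$.
\end{lem}
\begin{proof}
Choose divisors $D_1,D_2$ in the two schemes. As $k$ is an effective class, $V$ is neither ruled nor rational, so $k$ is nef \cite{mu2}. Suppose $D_1D_2=-2v\le0$. Then $D_i^2=kD_i-D_1D_2\ge0$. By the Hodge index theorem $D_1D_2=0$, and either some $D_i$ is zero, or both are isotropic and numerically proportional. In the last case $k^2=0$ and $k$ is not numerically trivial.
\end{proof}

\begin{cor}\label{cor:all}
Theorem \ref{thm:main} determines $P^\pm_V(m)$ for all $V$ and $m$.
\end{cor}
\begin{proof}
By Thm.~\ref{thm:wall} it suffices to know one of the two invariants. On a blow-up, the classes $\hat m+le$ and $k_{\hat V}-\hat m-le$ contain $e$ with coefficients $l$ and $1-l$. Lemma \ref{lem:blow} applies to one of them. The result only involves insertions of $u^\pm$ and of classes from the Picard scheme, so we may assume that $V$ is minimal. We may also assume $v\ge0$. If one Hilbert scheme is empty or equal to $\Hilb^0_V$, we are done. Otherwise, by Lemma \ref{lem:tri}, part III applies to the canonical genus one fibration of $V$.
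\end{proof}

\section{Genus one fibrations}

Let $f:V\to C$ be a relatively minimal elliptic or quasi-elliptic fibration over a curve of genus $g$, with multiple fibres $f^*c_i=m_iF_i$. We use three classical facts.
\begin{itemize}
\item A nonzero section of a line bundle on $F_i$ which has degree zero on all components vanishes nowhere, and $H^0(\OO_{F_i})=\Bbbk$ \cite{mu2}.
\item Such line bundles have Euler characteristic zero, because $F_i^2=kF_i=0$.
\item We have $R^1f_*\OO_V=\Lambda_0\oplus\mathcal T$, where $\Lambda_0$ is invertible and $\mathcal T$ is supported at the $c_i$. Moreover $\kv=f^*(\kc\otimes\Lambda_0^\vee)(\sum a_iF_i)$ with $0\le a_i<m_i$ \cite{bm2}.
\end{itemize}
Let $t_i$ be the length of $\mathcal T$ at $c_i$, and put $\Lambda:=\Lambda_0(\sum t_ic_i)$. Then $Rf_*\OO_V=\OO_C-\Lambda$ in $K^0(C)$, and $\deg\Lambda=-\chi$.

\subsection{Thickenings of a multiple fibre}

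In this subsection we fix a multiple fibre $m_iF_i$ and write $F$, $d_s$, $\kappa$ for $F_i$, $d_{i,s}$, $\kappa_i$. Put $l_s:=d_1+\dots+d_s$ and $l_0:=0$. The results are essentially due to Raynaud; see \cite{ku} and \cite[\S2]{bt}, where $l_s$ appears as a Herbrand function. We prove what we need.

Clearly $d_s\mid d_{s+1}\mid m_i$. Suppose that $\OO(dF)$, with $d>0$, is trivial on all thickenings of $F$. By the theorem on formal functions, $dF$ is then the divisor of an element of $\hat\OO_{C,c_i}$, so $m_i\mid d$. Hence $d_s=m_i$ and $l_s=sm_i-\kappa$ for large $s$.

\begin{lem}\label{lem:jump}
\begin{itemize}
\item[i)] For $l_s\le l<l_{s+1}$ we have $h^0(\OO_{lF})=h^1(\OO_{lF})=s$, and $\Pic_{lF}\to\Pic_{l_sF}$ is an isomorphism.
\item[ii)] Let $s\ge1$ and $l\ge l_{s+1}-1$. A function on $lF$ which vanishes on $F$ vanishes on $d_{s+1}F$.
\item[iii)] $\kappa=a_i+t_im_i$.
\end{itemize}
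\end{lem}
\begin{proof}
ii) Suppose a function on $lF$ vanishes on $jF$ but not on $(j+1)F$, with $0<j<d_{s+1}$. It is a section of $\OO_{(l-j)F}(-jF)$ which is nonzero on $F$, hence a trivialization. Since $l-j\ge l_s$, this contradicts the definition of $d_{s+1}$.

i) Put $h(l):=h^0(\OO_{lF})=h^1(\OO_{lF})$. This is nondecreasing, since restriction is surjective on $H^1$. Let $s\geq 1$, $d=d_{s+1}$ and $l\in\{l_{s+1}-1,l_{s+1}\}$. By ii),
\[
H^0(\OO_{lF})=\Bbbk\oplus H^0(\OO_{(l-d)F}(-dF)).
\]
The last bundle is trivial, as $l-d\le l_s$. So $h(l)=1+h(l-d)$. Starting from $h(0)=0$ and $h(1)=1$, we get $h(l_s)=s$ and $h(l_{s}-1)=s-1$. This gives the dimensions. The map of Picard schemes is therefore \'etale. It is surjective, and its kernel is a successive extension of quotients of vector groups, hence connected. So it is an isomorphism.

iii) For large $n$, base change gives $h(nm_i)=n+t_i$, while i) gives $h(nm_i)=n+\lfloor\kappa/m_i\rfloor$. So $t_i=\lfloor\kappa/m_i\rfloor$. Since $h(l_s)>h(l_s-1)$, the dualizing sheaf $\OO_{l_sF}((a_i+l_s)F)$ has a section which is nonzero on $F$. It is therefore trivial. For large $s$ this means $m_i\mid a_i+l_s$, that is, $a_i\equiv\kappa\bmod m_i$.
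\end{proof}

By iii) we have $\kv=f^*(\kc\otimes\Lambda^\vee)(\sum\kappa_iF_i)$. So the divisors $\sum n_cc$ in Theorem \ref{thm:main} are those of the line bundle $\kc\otimes\Lambda^\vee$, which has degree $2g-2+\chi$.

\subsection{A recursion}

Let $\nh$ be the disjoint union of the schemes $\Hilb^m_V$ for which $m^2=0$ and $m$ has degree zero on the fibres. Addition of divisors makes $\prod_mA_0(\Hilb^m_V)$ a commutative ring, in which $1-[D]$ is invertible for $D\neq0$. By Zariski's lemma, $\nh_{red}$ is a disjoint union of symmetric products $C_n$, embedded by
\[
\mathfrak d\longmapsto f^*\mathfrak d+\sum\alpha_jF_j,\qquad0\le\alpha_j<m_j .
\]
The scheme $\nh$ itself need not be reduced.

Let $\OO(1)_j$ be the restriction of $\OO(\nd)$ to $\nh\times\{x_j\}$ for a point $x_j\in F_j$. On each $C_n\times F_j$ we have $\OO(\nd)=\OO(1)_j\boxtimes\OO_{F_j}(\alpha_jF_j)$. Hence, for every integer $l$,
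\begin{equation}\label{eq:zero}
R\pi_*\OO_{F_j}(\nd+lF_j)=R\pi_*\OO_{F_j}(lF_j)=0\quad\text{in }K^0(\nh_{red}).
\end{equation}
Put $T:=R\pi_*\OO_\nd(\nd)$. For an effective divisor $B=\sum b_jF_j$, let $\nh_B$ be the fibre over the origin of the morphism $\nh\to\Pic_B$, $D\mapsto[\OO_B(D)]$. We define
\[
\Delta_B:=\sum_jh^0(\OO_{b_jF_j})\,(\OO(1)_j-\OO),\qquad\Phi_B:=[\nh_B,T+\Delta_B],
\]
and regard $\Phi_B$ as an element of our ring. Our goal is to compute $\Phi_0$.

\begin{prop}\label{prop:rec}
Fix $i$, and write $F=F_i$ and $B'=B+F$. If $b_i+1=l_{s+1}$ for some $s\ge0$, then
\[
\Phi_{B'}=(1-[d_{s+1}F])\,\Phi_B .
\]
Otherwise $\Phi_{B'}=\Phi_B$.
\end{prop}
\begin{proof}
In the second case $\nh_{B'}=\nh_B$ and $\Delta_{B'}=\Delta_B$ by Lemma \ref{lem:jump}~i). So assume $b_i+1=l_{s+1}$, and put $d:=d_{s+1}$ and $n:=h^0(\OO_B)$. Then $h^0(\OO_{B'})=n+1$.

Let $G$ be the kernel of $\Pic^0_{B'}\to\Pic^0_B$. Let $\YY\subset\mathfrak S_{B'}$ be the stack of pairs $(L,\varphi)$ with $[L]\in G$. Its preimage under $r:=r_{B'}$ is $\nh_B$.

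\smallskip\noindent
{\bf Claim:} $\YY$ is the transversal union of the two smooth stacks $\YY_1=\{[L]=0\}$ and $\YY_2=\{\varphi|_F=0\}$, both of dimension zero.

\smallskip\noindent
{\bf Proof of the claim:} We will see that $G$ is a smooth curve with a universal family $L_\lambda$. Then $\YY=[Y/\Gamma]$, where $Y$ is the scheme of pairs $(\lambda,\varphi\in H^0(L_\lambda))$ and $\Gamma=H^0(\OO_{B'})^\times$ has dimension $n+1$.

Let first $s\ge1$. Consider the sequence $0\to\OO_F(-B)\to\OO_{B'}\to\OO_B\to0$. As $h^0$ jumps, $\OO_F(-B)$ is trivial and all functions on $B$ lift to $B'$. So $G=H^1(\OO_F(-B))\cong\mathbb A^1$. If $\zeta$ is a cocycle generating this space, $L_\lambda$ is given by the cocycle $1+\lambda\zeta$. Over any base, the obstruction to lifting $\bar\varphi\in H^0(\OO_B)$ to a section of $L_\lambda$ is $\lambda\varphi_0\zeta$, where $\varphi_0$ is the constant $\bar\varphi|_F$. The lifts form a torsor under $H^0(\OO_F(-B))$. So $Y$ is the hypersurface $\lambda\varphi_0=0$ in $\mathbb A^1\times H^0(\OO_B)\times\mathbb A^1$.

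If $s=0$, then $F$ and $B$ are disjoint and $G=\Pic^0_F$. The complex $R\Gamma(F,L_\lambda)$ is acyclic away from the origin. Near the origin it is $[\OO_G\xrightarrow{\lambda}\OO_G]$ for a local coordinate $\lambda$, since the derivative of its differential is the cup product $H^1(\OO_F)\otimes H^0(\OO_F)\to H^1(\OO_F)$. Thus $Y$ is again given by $\lambda\varphi_0=0$, now with $\varphi_0=\varphi|_F$. This proves the claim.

\smallskip
By Prop.~\ref{prop:ob} and Prop.~\ref{prop:ma} we have
\begin{equation}\label{eq:split}
r^![\YY]=r^![\YY_1]+r^![\YY_2]\quad\text{in }A_0(\nh_B).
\end{equation}
We identify the three terms, beginning with the underlying schemes. The preimage of $\YY_1$ is $\nh_{B'}$. The preimage of $\YY_2$ parametrizes the families of divisors in $\nh_B$ which contain $F$. Such a family contains $dF$. This is clear for $s=0$. For $s\ge1$, trivialize $\OO_B(D)$ locally on the base and apply Lemma \ref{lem:jump}~ii) to the canonical section. Moreover $\OO_B(dF)$ is trivial by Lemma \ref{lem:jump}~i). Hence $D\mapsto D+dF$ is an isomorphism from $\nh_B$ onto the preimage of $\YY_2$.

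Next we compute the tangent classes on the reduced schemes. By \eqref{eq:zero}, the class $T_r=R\pi_*\OO_\nd(\nd-B')$ equals $T$. For the same reason, $T+\Delta_B$ is invariant under $D\mapsto D+dF$. The bundle $\pi_*(L|_B)$ is an invertible module over $H^0(\OO_B)\otimes\OO$. A composition series of $H^0(\OO_B)$ shows that its class is $\Delta_B+n\cdot\OO$. The bundles $T_G$ and $\operatorname{Lie}\Gamma$ are trivial. Finally, the scheme $Y$ of lifts is cut out over the total space of $\pi_*(L|_B)$ by a two-term resolution of $R\pi_*(L|_F(-B))$, and by the claim it has the expected dimension. We obtain
\begin{align*}
T_\YY&=T_G-\operatorname{Lie}\Gamma+\pi_*(L|_B)+R\pi_*(L|_F(-B))=\Delta_B,\\
T_{\YY_1}&=\pi_*(L|_{B'})-\operatorname{Lie}\Gamma=\Delta_{B'},\\
T_{\YY_2}&=T_G-\operatorname{Lie}\Gamma+\pi_*(L|_B)=\Delta_B .
\end{align*}
In the last line, for $s\ge1$, the equation $\varphi_0=0$ removes the line bundle $\pi_*(L|_F)$, and the choice of a lift adds the isomorphic line bundle $\pi_*(L|_F(-B))$.

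By Prop.~\ref{prop:ma}, equation \eqref{eq:split} now reads $\Phi_B=\Phi_{B'}+[dF]\,\Phi_B$.
\end{proof}

\subsection{The product formula}

Let $\mathfrak D\subset C_n\times C$ be the universal divisor. For a line bundle $L$ on $C$ put $L^{[n]}:=\pi_*(L|_{\mathfrak D})$.

\begin{lem}\label{lem:large}
Let $B=\sum l_{i,s_i}F_i$, where $l_{i,s}=d_{i,1}+\dots+d_{i,s}$ and all $s_i$ are large. Let $\sum n_cc$ be a divisor of $\kc\otimes\Lambda^\vee$. Then
\[
\Phi_B=\prod_c(1-[f^*c])^{n_c}\prod_i(1-[m_iF_i])^{s_i}.
\]
\end{lem}
\begin{proof}
The bundle $\OO_B(F_i)$ has order $m_i$. So $f^*:\coprod_n C_n\to\nh_B$ is a bijective closed embedding. At $D=f^*\mathfrak d$ there is an exact sequence
\[
0\to H^0(\OO_{\mathfrak d}(\mathfrak d))\to H^0(\OO_D(D))\to H^0(\mathcal T),
\]
because the torsion sheaf $f_*\OO_D(D)$ maps into the torsion of $R^1f_*\OO_V$. The differential of $\nh\to\Pic_B$ is the last map followed by $H^0(\mathcal T)\to H^1(\OO_B)$. The latter is injective for large $B$, by the theorem on formal functions. Hence $\nh_B$ has the same tangent spaces as $\coprod C_n$, and the two schemes are equal.

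On $C_n$ we have $T=T_{C_n}-\pi_*(\OO_{\mathfrak D}(\mathfrak D)\otimes\Lambda)$. The last bundle is dual to $(\kc\otimes\Lambda^\vee)^{[n]}$. For $c\in C$, let $\OO(1)_c$ be the line bundle of the divisor $c+C_{n-1}\subset C_n$. Then $\OO(1)_{c_i}=\OO(1)_i$, and in $K^0(C_n)$
\begin{equation}\label{eq:taut}
L(c)^{[n]}-L^{[n]}=\OO-\OO(1)_c^\vee .
\end{equation}
So $T_{C_n}-T-\Delta_B$ is dual to $L_B^{[n]}$, where $L_B:=\kc\otimes\Lambda^\vee(\sum s_ic_i)$. This shows $\Phi_B=\Psi(L_B)$, where
\[
\Psi(L):=\sum_n(-1)^nc_n(L^{[n]})\cap[C_n].
\]
We have $\Psi(\OO_C)=1$, since $\OO_C^{[n]}$ has a nowhere vanishing section for $n>0$. By \eqref{eq:taut},
\[
c_n(L(c)^{[n]})=c_n(L^{[n]})+c_1(\OO(1)_c)\,c_{n-1}(L(c)^{[n]}).
\]
The restriction of $L(c)^{[n]}$ to $c+C_{n-1}$ has class $L^{[n-1]}+\OO$. Hence $\Psi(L(c))=(1-[f^*c])\,\Psi(L)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, III]
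For $B$ as in Lemma \ref{lem:large}, Prop.~\ref{prop:rec} gives
\[
\Phi_B=\Phi_0\prod_i\prod_{s=1}^{s_i}(1-[d_{i,s}F_i]).
\]
Compare this with Lemma \ref{lem:large} and solve for $\Phi_0$.
\end{proof}

\subsection{Deformations}

\begin{cor}\label{cor:def}
Let $\mathcal V$ be a smooth projective family of surfaces over a discrete valuation ring $R$, of equal or mixed characteristic. Suppose that the geometric fibres are minimal of Kodaira dimension one. Then their genus one fibrations have the same virtual multiplicities and the same base genus. In particular, if the generic fibre has characteristic zero, its multiplicities are exactly the numbers $m_i/d_{i,s}>1$ of the special fibre.
\end{cor}
\begin{proof}
Let $H$ be relatively ample. The divisors with $D^2=Dk=0$ and $DH=j$ form a projective $R$-scheme $X_j$ with a perfect relative obstruction theory of rank zero. The virtual classes of its two fibres have the same degree $z_j$. Indeed, pull $X_j$ back to an affine Jouanolou torsor $S$ over a projective space over $R$, and let $I$ be its ideal. There the obstruction theory takes the form $[E^\vee\to\Omega_{S/R}]$ with a surjection $E^\vee\to I/I^2$. Lifting these data to an \'etale neighbourhood presents the scheme as the zero scheme of a section of $E$. Localized Euler classes, flat pull-back and degrees commute with specialization \cite[\S20.3]{fu}.

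Let $\mu_1,\dots,\mu_r$ be the virtual multiplicities of one geometric fibre, and let $n$ be the $H$-degree of the fibres of its genus one fibration. By III,
\[
\sum_jz_jy^j=(1-y^n)^{2g-2+\chi+r}\prod_{\iota=1}^r(1-y^{n/\mu_\iota})^{-1}.
\]
The exponent $2g-2+\chi+r$ is positive, because Lemma \ref{lem:jump}~iii) gives
\[
0<kH=n\Bigl(2g-2+\chi+\sum_\iota(1-1/\mu_\iota)\Bigr).
\]
A power series has at most one expansion of the form $\prod_j(1-y^j)^{\epsilon_j}$. So our series determines $n$, the $\mu_\iota$, and $2g-2+\chi$. Since $\chi$ is constant, so is $g$. In characteristic zero $\OO_{F_i}(F_i)$ has order $m_i$, so the virtual multiplicities are the usual ones.
\end{proof}

\section{Comparison with Witten's formula}

\subsection{Complex surfaces}

\begin{lem}\label{lem:smooth}
Let $v=0$ and $(D_1,D_2)\in Z^m_K$. If $\Hilb^m_V$ is smooth at $D_1$, the coefficient of $C(m,\eta)$ at this point is $(-1)^{h^0(\OO_{D_1}(D_1))}l(D_1,D_2)$. If $\Hilb^{k-m}_V$ is smooth at $D_2$, it is $(-1)^{\chi+h^0(\OO_{D_2}(D_2))}l(D_1,D_2)$.
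\end{lem}
\begin{proof}
We use \eqref{eq:plus} and work locally on $U$. As $Z(s)$ is smooth, $s$ is a regular section of a subbundle $E'\subset E$. Since $v=0$, the quotient $G$ has rank $\dim_{D_1}\Hilb^m_V=h^0(\OO_{D_1}(D_1))$. The restriction of the cosection to $E'$ is a relation on a regular sequence, so it vanishes on $Z(s)$. By Prop.~\ref{prop:euler}~i) and ii),
\[
C(m,\eta)=(-1)^{\rk G}e(G^\vee,\bar\sigma)\cap[Z(s)].
\]
The zero scheme of $\bar\sigma$ is $Z^m_K$. It has codimension $\rk G$ in the smooth scheme $Z(s)$, so the localized Euler class is its fundamental cycle. The second assertion follows in the same way from the dual model.
\end{proof}

\begin{thm}\label{thm:witten}
Let $V$ be a complex surface, let $K$ be the divisor of a form $\eta\ne0$, and let $m(m-k)\ge0$. Then $C(m,\eta)$ is the cycle \eqref{eq:witten}. Hence the third conjecture of \cite[\S6.1]{dko} holds.
\end{thm}
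\begin{proof}
We may assume that $Z^m_K$ is nonempty. A decomposition of $K$ descends to the minimal model. Under a blow-up, passing from $m$ to $\hat m+le$ lowers $v$ by $\binom l2$. By Lemma \ref{lem:tri} we conclude that $v=0$ and that $l\in\{0,1\}$ at every step. By Lemma \ref{lem:blow}, both Hilbert schemes are then isomorphic to the corresponding ones of the minimal model.

If $m$ descends to $0$, or if we are in the elliptic case of Lemma \ref{lem:tri}, then $\Hilb^m_V$ is smooth \cite[\S5.2]{dko}, and Lemma \ref{lem:smooth} applies. Otherwise $m$ descends to the canonical class, and $\Hilb^{k-m}_V$ is a reduced point. By Lemma \ref{lem:smooth} the sign is then $(-1)^\chi$. It remains to compare this with the parity of the dimension $h^0(\OO_{D_1}(D_1))$ of the tangent space, and we argue as in \cite[\S6.1]{dko}. On the minimal model this dimension is
\[
p_g-1+\dim\ker\bigl(\eta:H^1(\OO_V)\to H^1(\kv)\bigr).
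\]
The map is skew-symmetric under Serre duality, so its rank is even. Hence the dimension is congruent to $p_g-1+q\equiv\chi$ modulo $2$.
\end{proof}

\subsection{Examples in positive characteristic}

\begin{exa}\label{exa:enriques}
Let $V$ be a non-classical Enriques surface in characteristic $2$ \cite{bm3}. Then $\kv$ is trivial, $\chi=p_g=1$, and $\Pic^0_V$ is $\mu_2$ or $\alpha_2$. So $\pg=0$. By definition $P^+_V(0)=1$ and $P^-_V(0)=-1$. Theorem \ref{thm:wall} gives $P^+_V(m)-P^-_V(m)=2$ for every $m$ with $m^2\ge0$. Thus the hypothesis $\pg>0$ in part II cannot be replaced by $p_g>0$.
\end{exa}

\begin{exa}\label{exa:wild}
Let $p$ be any prime, and let $C'\to C$ be a ramified cyclic cover of degree $p$ of a curve of genus $g\ge2$ in characteristic $p$. Let $\mathbb Z/p$ act on an ordinary elliptic curve $E$ by a nontrivial translation, and put $V:=(C'\times E)/(\mathbb Z/p)$. Then $\chi=0$ and $q\ge2$, so $\pg>0$.

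Let $pF_1$ be the fibre over a branch point. The group acts trivially on the tangent line at the ramification point, so $\OO_{F_1}(F_1)$ is trivial and $d_{1,1}=d_{1,2}=1$. The point $F_1$ is a connected component of its Hilbert scheme. By III it has the coefficient $\#\{s\mid d_{1,s}=1\}\ge2$ in the virtual fundamental class. But $h^0(\OO_{F_1}(F_1))=1$, so \eqref{eq:witten} gives it a coefficient $\le0$ for every choice of $K$.
\end{exa}

\begin{exa}
Parts I and III together compute the order of a Picard scheme. Let $f:V\to\mathbb P^1$ be as in III, with $\chi=1$ and $q=0$. Let $\mu_1,\dots,\mu_r$ be the virtual multiplicities and $n$ their least common multiple. We claim that the finite group scheme $\Pic^\tau_V$ has order $\mu_1\cdots\mu_r/n$.

Grade the vertical divisors so that a fibre has degree $n$. Taking degrees of zero-cycles in III gives the series $A(y)/(1-y^n)$, where
\[
A(y)=\prod_\iota\frac{1-y^n}{1-y^{n/\mu_\iota}} .
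\]
By I, the coefficient of $y^{jn}$ for large $j$ is the order of $\Pic^\tau_V$. The polynomial $A$ vanishes at all $n$-th roots of unity other than $1$, so this coefficient is $A(1)/n$.
\end{exa}

\begin{thebibliography}{KMT}

\bibitem[BT]{bt} A.~Bertapelle, J.~Tong, \emph{On torsors under elliptic curves and Serre's pro-algebraic structures}, Math. Z. 277 (2014); arXiv:1204.2805.

\bibitem[BM1]{bm2} E.~Bombieri, D.~Mumford, \emph{Enriques' classification of surfaces in char.~$p$, II}, in: Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977, 23--42.

\bibitem[BM2]{bm3} E.~Bombieri, D.~Mumford, \emph{Enriques' classification of surfaces in char.~$p$, III}, Invent. Math. 35 (1976), 197--232.

\bibitem[CK]{ck} H.-L.~Chang, Y.-H.~Kiem, \emph{Poincar\'e invariants are Seiberg-Witten invariants}, Geom. Topol. 17 (2013), 1149--1163.

\bibitem[DG]{dg} E.~Dominguez, A.~Gholampour, \emph{Virtual cycles of 3-term complexes and the Hilbert schemes of surfaces}, arXiv:2606.29542.

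\bibitem[DKO]{dko} M.~D\"urr, A.~Kabanov, Ch.~Okonek, \emph{Poincar\'e invariants}, Topology 46 (2007), 225--294. Section numbers refer to arXiv:math/0408131.

\bibitem[EG]{eg} D.~Edidin, W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998), 595--634.

\bibitem[FM]{fm} R.~Friedman, J.~W.~Morgan, \emph{Obstruction bundles, semiregularity, and Seiberg-Witten invariants}, Comm. Anal. Geom. 7 (1999), 451--495.

\bibitem[Fu]{fu} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[Ii]{ii} S.~Iitaka, \emph{Deformations of compact complex surfaces II}, J. Math. Soc. Japan 22 (1970), 247--261.

\bibitem[KU]{ku} T.~Katsura, K.~Ueno, \emph{On elliptic surfaces in characteristic $p$}, Math. Ann. 272 (1985), 291--330.

\bibitem[KL]{kl} Y.-H.~Kiem, J.~Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013), 1025--1050.

\bibitem[KP]{kp} Y.-H.~Kiem, H.~Park, \emph{Localizing virtual cycles for Donaldson-Thomas invariants of Calabi-Yau 4-folds}, arXiv:2012.13167.

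\bibitem[KMT]{kmt} M.~Kool, J.~Manschot, R.~P.~Thomas, \emph{A $(-2)$-shifted symplectic structure for the $PU(r)$ monopole equations}, arXiv:2612.15810.

\bibitem[Kr]{kr} A.~Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. 138 (1999), 495--536.

\bibitem[Li]{li} C.~Liedtke, \emph{A note on non-reduced Picard schemes}, J. Pure Appl. Algebra 213 (2009), 737--741.

\bibitem[Ma]{ma} C.~Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012), 201--245.

\bibitem[Mu1]{mu1} D.~Mumford, \emph{Lectures on Curves on an Algebraic Surface}, Ann. of Math. Studies 59, Princeton, 1966.

\bibitem[Mu2]{mu2} D.~Mumford, \emph{Enriques' classification of surfaces in char $p$, I}, in: Global Analysis, Univ. Tokyo Press, 1969, 325--339.

\bibitem[OT]{ot} J.~Oh, R.~P.~Thomas, \emph{Counting sheaves on Calabi-Yau 4-folds, I}, Duke Math. J. 172 (2023), 1333--1409.

\bibitem[Si]{si} B.~Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, in: Frobenius Manifolds, Vieweg, 2004, 341--358.

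\bibitem[St]{st} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[TV]{tv} B.~To\"en, G.~Vezzosi, \emph{Homotopical algebraic geometry II}, Mem. Amer. Math. Soc. 193 (2008), no.~902.

\bibitem[W]{w} E.~Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett. 1 (1994), 769--796.

\end{thebibliography}

\end{document}
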